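\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tp}{\operatorname{top}}

\title{Graphs of Arbitrarily Large Infinite Chromatic Number\\
That Are Locally Within $n(\log n)^{\epsilon}$ Edges of Bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every infinite cardinal $\kappa$ and every $k\geq 2$ there is a graph of chromatic number greater than $\kappa$ whose $n$-vertex subgraphs can all be made bipartite by deleting at most $(2k+1)\,n(\log n)^{1/k}$ edges. This improves the bound $2n^{3/2}$ of Erd\H{o}s, Hajnal, and Szemer\'edi, and it gives the bound $n^{1+\epsilon}$ conjectured by Erd\H{o}s for all cardinals. We also show that for our graphs the exponent of the logarithm cannot be lowered below $1/(2k-1)$.
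\end{abstract}

\section{Introduction}

For a graph $G$, let $h_G(n)$ be the least $m$ such that every subgraph of $G$ with at most $n$ vertices can be made bipartite by deleting at most $m$ edges. The question is how slowly $h_G$ can grow when the chromatic number $\chi(G)$ is a large infinite cardinal.

This question goes back to Erd\H{o}s, Hajnal, and Szemer\'edi~\cite{EHS}, who proved that for every infinite cardinal $\kappa$ there is a graph $G$ with $\chi(G)>\kappa$ and
\begin{equation}\label{e-ehs}
h_G(n)\leq 2n^{3/2}.
\end{equation}
In the other direction, an uncountably chromatic graph contains infinitely many disjoint odd cycles of the same length, so $h_G(n)$ grows at least linearly. Erd\H{o}s conjectured that the exponent $3/2$ can be lowered to $1+\epsilon$ for every $\epsilon>0$ (see~\cite{Er81} and~\cite{bloom}). Later he asked, for an arbitrary infinite cardinal, whether even a linear number of edges may suffice~\cite{Er97}.

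More is known for the first two infinite cardinals. For $\chi(G)=\aleph_0$ one can have $h_G(n)\leq\epsilon n$, see R\"odl~\cite{rodl}, while a recent result reported in~\cite{AB} says that $\chi(G)\leq 3$ as soon as $h_G$ lies below a certain slowly growing unbounded function. For $\chi(G)=\aleph_1$, a construction of Lambie-Hanson~\cite{LH} gives
\begin{equation}\label{e-lh}
h_G(n)\leq n\,\omega(n)
\end{equation}
for all large $n$, where $\omega$ is any prescribed function tending to infinity.\footnote{The theorems of~\cite{LH} are about chromatic numbers of finite subgraphs, but (\ref{e-lh}) can be read off Claim~4.1 there. Given $f$, the graph is a union of forests $E_0,E_1,\dots$ such that $\bigcup_{j\geq i}E_j$ has no odd cycle of length at most $f(i)$. Hence $h_G(n)\leq in$ whenever $n\leq f(i)$.}
This confirms the conjecture for $\aleph_1$. His graphs, however, have a well-ordering in which every vertex has only countably many earlier neighbors, so the method cannot go beyond $\aleph_1$, and he asks whether graphs like his exist with arbitrarily large chromatic number. For larger cardinals we know of no published improvement of~(\ref{e-ehs}).

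Here we show that, for every cardinal and every $\epsilon>0$, the bound (\ref{e-ehs}) can be replaced by $O(n(\log n)^\epsilon)$. In particular, a single graph satisfies $h_G(n)\leq n^{1+o(1)}$. The proof is in ZFC and rests on colorings of shift graphs. Our vertices are nodes of a transfinite tree, and the out-neighbors of a vertex lie on one branch. This way of defining edges comes from the description of Burling graphs~\cite{burling} by Pournajafi and Trotignon~\cite{PT}. We also use the comparison of sets of colors by which Erd\H{o}s and Hajnal~\cite{EH} studied shift graphs, and the distinction between heavy and light children due to Sleator and Tarjan~\cite{ST}.

The main part of the paper contains the proof of the upper bound. In the Appendix we prove lower bounds on $h_G$, both for shift graphs and for the graphs constructed here.

\section{Preliminaries}

Logarithms are to the base 2. For a cardinal $\kappa$, put $\exp_0(\kappa)=\kappa$ and $\exp_{i+1}(\kappa)=2^{\exp_i(\kappa)}$. The set of $r$-element subsets of an ordinal $\lambda$ is denoted by $[\lambda]^r$. For a nonempty finite set $e$ of ordinals, let
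\[
e^-:=e\setminus\{\max e\},\qquad e^+:=e\setminus\{\min e\},
\]
and for $i\leq|e|$ let $\tp_i(e)$ be the set of the $i$ largest elements of $e$.

The \emph{shift graph} $Sh(\lambda,r)$ has the vertex set $[\lambda]^r$ and one edge for every $e\in[\lambda]^{r+1}$, which joins $e^-$ to $e^+$. Thus $Sh(\lambda,1)$ is a complete graph.

The only result we need from the literature is the Erd\H{o}s--Rado theorem~\cite{ER}: if $\nu$ is infinite and $r\geq 1$, then every coloring of the $r$-element subsets of $\exp_{r-1}(\nu)^+$ by $\nu$ colors has a homogeneous set of size $\nu^+$. A homogeneous set with $r+1$ elements already gives a monochromatic edge of the shift graph. Taking $\nu=2^\kappa$, we get
\begin{equation}\label{e-shift}
\chi\bigl(Sh(\exp_r(\kappa)^+,r)\bigr)>2^\kappa
\end{equation}
for every infinite $\kappa$ and every $r\geq 1$. Using shift graphs with $r=k-1$, we will prove the following.

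\begin{theorem}\label{t-main}
For every infinite cardinal $\kappa$ and every integer $k\geq 2$, there is a graph $G$ with $\chi(G)>\kappa$ such that
\[
h_G(n)\leq (2k+1)\,n(\log n)^{1/k}\qquad\mbox{for all } n\geq 2.
\]
\end{theorem}

\section{The upper bound $h_G(n)\leq(2k+1)\,n(\log n)^{1/k}$}\label{s-main}

Fix $\kappa$ and $k$, and let $\lambda:=\exp_{k-1}(\kappa)^+$. The elements of $[\lambda]^{k-1}$ will be called \emph{labels}. Fix a well-ordering $\prec$ of the labels such that $\max x<\max y$ implies $x\prec y$. Then $e^-\prec e^+$ for every $e\in[\lambda]^k$.

A \emph{symbol} is a pair $(e,\eta)$ with $e\in[\lambda]^k$ and $\eta<2^\lambda$. Its \emph{type} is the label $e^-$. A \emph{word} is a sequence of symbols whose length is an ordinal less than $\lambda^+$. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $s\sigma$ for the word $s$ followed by the symbol $\sigma$. Since $\lambda^+$ is regular, the union of a $\sqsubseteq$-chain of at most $\lambda$ words is a word. There are $2^\lambda$ words, and we fix an enumeration $b_\eta$, $\eta<2^\lambda$, of them.

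For a word $s$ and a label $x$, let $s[x]$ be the shortest initial segment of $s$ that contains all occurrences of symbols of types $\prec x$. The pair
\[
P_x(s):=(x,s[x])
\]
is called a \emph{piece}. We order the pieces by
\[
(x,a)<(y,b)\quad\mbox{if}\quad x\prec y \ \mbox{ and }\ a=b[x].
\]
For $x\preceq y$ we have $s[y][x]=s[x]$. Hence this is a partial order, and the predecessors of $P_y(s)$ are exactly the pieces $P_x(s)$ with $x\prec y$. They form a chain.

\begin{definition}[the graph $G$]\label{d-graph}
The vertices of $G$ are the words that have a last symbol. For a vertex $v=s(e,\eta)$, put
\[
v^-:=P_{e^-}(s),\qquad v^+:=P_{e^+}(s),\qquad b(v):=b_\eta.
\]
Vertices $v$ and $u$ are joined by an edge, which we orient as $v\to u$, if
\[
v^+=u^-\quad\mbox{and}\quad u\sqsubseteq b(v).
\]
\end{definition}

There are no loops, because $v^-<v^+$ for every vertex $v$.

\begin{lemma}\label{l-chi}
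$\chi(G)>\kappa$.
\end{lemma}

\begin{proof}
Let $c$ be any coloring of the vertices by $\kappa$ colors. We will find a monochromatic edge.

Call $t$ an \emph{$x$-extension} of $s$ if $s\sqsubseteq t$ and all the added symbols have types $\succeq x$. In this case $P_x(t)=P_x(s)$. Let $V_x(s)$ be the set of vertices $t\sigma$ where $t$ is an $x$-extension of $s$ and $\sigma$ has type $x$, and let $C_x(s)$ be the set of their colors. If $t$ is an $x$-extension of $s$, then $C_x(t)\subseteq C_x(s)$. Call $s$ \emph{$x$-stable} if equality holds for every such $t$.

Every word has an $x$-stable $x$-extension. To find it, go through the colors $\xi<\kappa$, taking unions at limit stages and at the end. At stage $\xi$, if the current word has an $x$-extension $t$ with $\xi\notin C_x(t)$, pass to such a $t$. Let $s^*$ be the final word. If an $x$-extension $t$ of $s^*$ has $\xi\notin C_x(t)$, then $t$ was available at stage $\xi$, so $\xi\notin C_x(s^*)$. Thus $s^*$ is $x$-stable.

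By recursion along $\prec$, let $s_x$ be an $x$-stable $x$-extension of $\bigcup_{z\prec x}s_z$. For $x\prec y$, the word $s_y$ is then an $x$-extension of $s_x$. The map $x\mapsto C_x(s_x)$ colors $Sh(\lambda,k-1)$ by at most $2^\kappa$ colors. By~(\ref{e-shift}), there is $e\in[\lambda]^k$ such that for $x:=e^-$ and $y:=e^+$ we have
\[
C_x(s_x)=C_y(s_y)=:C.
\]

Now start from $s_y$ and go through the colors $\xi\in C$, again taking unions at limit stages and at the end. The current word $t$ will always be a $y$-extension of $s_y$. By stability, there is a vertex $u_\xi\in V_y(t)$ of color $\xi$, and we pass to the word $u_\xi$. The final word is $b_\eta$ for some $\eta$. By construction,
\[
u_\xi^-=P_y(s_y)\quad\mbox{and}\quad u_\xi\sqsubseteq b_\eta\qquad\mbox{for all }\xi\in C.
\]
So the vertex $v:=s_y(e,\eta)$ is adjacent to every $u_\xi$. But $v\in V_x(s_x)$, hence $c(v)\in C$, and the edge $v\to u_{c(v)}$ is monochromatic.
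\end{proof}

We turn to the finite subgraphs of $G$. A vertex $v$ can be viewed as a link between the two pieces $v^-$ and $v^+$. After deleting a small number of edges, only some of these links will matter, and they will form a graph of the following special kind.

\begin{definition}[steep graph]\label{d-steep}
Let $H$ be a finite graph whose vertices are partially ordered so that the predecessors of each vertex form a chain. Suppose that each vertex $A$ has a label $x(A)\in[\lambda]^{k-1}$ and each pair $A<B$ has a rank $\rk(A,B)\in\{0,\dots,k-1\}$. We call $H$ \emph{steep} if the following conditions hold.
\begin{enumerate}
\item[(a)] If $A<B$, then $\max x(A)\leq\max x(B)$.
\item[(b)] Every edge has the form $AZ$, where $A<Z$, and $x(A)=e^-$, $x(Z)=e^+$ for some $e\in[\lambda]^k$.
\item[(c)] If $AZ$ is an edge and $A<B\leq Z$, then $\rk(A,B)\geq 1$, and $\rk(A,B)>\rk(C,D)$ whenever $B\leq C<D\leq Z$.
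\end{enumerate}
\end{definition}

Fix $n\geq 2$ and a set $W$ of at most $n$ vertices of $G$. Let
\[
g:=\lfloor(\log n)^{1/k}\rfloor+1,
\]
so that $2\leq g\leq 2(\log n)^{1/k}$ and $\log n<g^k$. For an initial segment $s$ of a vertex of $W$, let $N(s)$ be the number of $v\in W$ with $s\sqsubseteq v$. For two such words $s\sqsubseteq t$, put
\[
d(s,t):=\log\frac{N(s)}{N(t)},\qquad
\rk(s,t):=\min\{j\geq 0;\ d(s,t)<g^{j+1}\}.
\]
The function $d$ is nonnegative and additive along chains, and $\rk(s,t)\leq k-1$. If $d(s,t)\geq 1$, then $d(s,t)\geq g^{\rk(s,t)}$.

For $v=s(e,\eta)\in W$, let $v_0:=s[e^-]$ and $v_2:=s[e^+]$. Let $v_1$ be the shortest initial segment of $s$ that contains all occurrences of symbols of types $\preceq e^-$. Then
\begin{equation}\label{e-between}
v_0\sqsubseteq v_1\sqsubseteq s[x]\sqsubseteq v_2\sqsubseteq v
\qquad\mbox{whenever } e^-\prec x\preceq e^+.
\end{equation}
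We call $v$ \emph{heavy} if $d(v_2,v)<1$, and \emph{light} otherwise. A light vertex $v$ is \emph{late} if
\[
\rk(v_0,v_1)>\rk(v_1,v),
\]
and \emph{early} otherwise.

Let $H$ be the graph whose vertices are the pieces $v^-$ and $v^+$ for $v\in W$, and whose edges are the pairs $v^-v^+$ for late $v$. The label of a piece $(x,a)$ is $x$, and the rank of a pair $(x,a)<(y,b)$ is $\rk(a,b)$.

\begin{lemma}\label{l-delete}
The graph $H$ is steep. Moreover, $G[W]$ has at most $n+kgn$ edges $v\to u$ such that $v$ is heavy or $u$ is early.
\end{lemma}

\begin{proof}
Condition (a) holds by the choice of $\prec$, and (b) holds by the definition of $v^-$ and $v^+$. To check (c), let $A=v^-$ and $Z=v^+$ for a late vertex $v=s(e,\eta)$. Every piece $B$ with $A<B\leq Z$ is $P_x(s)$ for some $e^-\prec x\preceq e^+$. By~(\ref{e-between}), its word lies between $v_1$ and $v$. Hence
\[
\rk(A,B)\geq\rk(v_0,v_1)>\rk(v_1,v)\geq 0,
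\]
while $\rk(C,D)\leq\rk(v_1,v)$ whenever $B\leq C<D\leq Z$. So $H$ is steep.

Next we count the edges leaving heavy vertices. A vertex $v$ with $v^+=(y,a)$ consists of $a$, then some symbols of types $\succeq y$, and then one symbol of type $\prec y$. So no such vertex is a proper initial segment of another, and the sets counted by $N(v)$ for these $v$ are disjoint. Such a vertex is heavy exactly when $N(v)>N(a)/2$, so at most one of them is heavy. All edges entering $u$ come from vertices $v$ with $v^+=u^-$. Hence each $u\in W$ receives at most one edge from a heavy vertex, which gives at most $n$ edges.

Finally, fix $v\in W$ with $v^+=(y,a)$, and fix $j\in\{0,\dots,k-1\}$. Consider the early vertices $u$ with $v\to u$ and $\rk(u_1,u)=j$. They are initial segments of $b(v)$, so we can list them as $u^1,\dots,u^m$ in order of increasing length. Each $u^i$ has $u^i_0=a$ and ends with a symbol of type $y$. Therefore
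\[
a\sqsubseteq u^1_1\sqsubseteq u^1\sqsubseteq u^2_1\sqsubseteq u^2\sqsubseteq\dots\sqsubseteq u^m_1.
\]
Since $u^i$ is light, $d(u^i_1,u^i)\geq d(u^i_2,u^i)\geq 1$, and so $d(u^i_1,u^i)\geq g^j$. Since $u^m$ is early,
\[
g^{j+1}>d(a,u^m_1)\geq\sum_{i<m}d(u^i_1,u^i)\geq(m-1)g^j.
\]
Thus $m\leq g$. Summing over $j$ and $v$, we get at most $kgn$ edges entering early vertices.
\end{proof}

The length of the labels is used only in the next lemma.

\begin{lemma}\label{l-key}
Every steep graph is bipartite.
\end{lemma}

\begin{proof}
Every connected set $K$ of vertices of a steep graph $H$ has a least element. Indeed, let $A$ be minimal in $K$, and let $B,C\in K$ be adjacent with $B\geq A$. If $C>B$, then $C>A$. If $C<B$, then $C$ is comparable with $A$, so $C\geq A$ by minimality. By connectivity, $A$ is the least element of $K$.

We build a rooted forest $F$ on the vertices of $H$ (an elimination forest). The tree of a component $K$ has the least element $A$ of $K$ as its root, and the subtrees attached to $A$ are built in the same way from the components of $K-A$. The following three properties are immediate from the construction.
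\begin{enumerate}
\item[(i)] Every path of $F$ leading away from a root is increasing.
\item[(ii)] If $AZ$ is an edge of $H$ with $A<Z$, then $Z$ is a descendant of $A$ in $F$.
\item[(iii)] If $B$ is a child of $A$ in $F$, then $H$ has an edge $AZ$ with $Z$ in the subtree rooted at $B$.
\end{enumerate}
By (iii) and (c), every edge of $F$ has rank at least 1.

Write $m(A):=\max x(A)$. For $1\leq i\leq k-1$, call a pair $A<B$ \emph{$i$-faithful} if
\[
\tp_i(x(B))=\tp_i\bigl(x(A)\cup\{m(B)\}\bigr).
\]
Such a pair is also $i'$-faithful for $1\leq i'\leq i$. By (b), every edge $AZ$ of $H$ with $A<Z$ is $(k-1)$-faithful and has $m(A)<m(Z)$. We prove the following statement by induction on $j$.
\begin{quote}
\emph{Let $AZ$ be an edge of $H$ with $A<Z$, let $A,B_0,\dots,B_t=Z$ be the path joining its ends in $F$, and let $j=\rk(A,B_0)$. Then every $m(B_l)$ equals $m(A)$ or $m(Z)$, and the pair $A<B_0$ is $(k-j)$-faithful.}
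\end{quote}

For $t=0$ this has just been observed, so let $t\geq 1$. By (c), the edges $B_{l-1}B_l$ of $F$ have ranks less than $j$. In particular $j\geq 2$, so $i:=k-j+1$ satisfies $2\leq i\leq k-1$. By (iii), the induction hypothesis applies to each of these edges, and shows that they are all $i$-faithful. Using the identity $\tp_i(\tp_i(X)\cup Y)=\tp_i(X\cup Y)$ along the path, we get
\begin{equation}\label{e-top}
\tp_i\bigl(x(A)\cup\{m(Z)\}\bigr)=\tp_i(x(Z))=\tp_i(S),
\end{equation}
where $S:=x(B_0)\cup\{m(B_1),\dots,m(B_t)\}$.

Since $i\geq 2$, equation~(\ref{e-top}) shows that the two largest elements of $S$ are $m(A)$ and $m(Z)$. All of $m(B_0),\dots,m(B_t)$ belong to $S$, and by (a) they are at least $m(A)$. So each of them equals $m(A)$ or $m(Z)$. As they are nondecreasing, it follows that $S=x(B_0)\cup\{m(Z)\}$.

Case 1: $m(B_0)=m(Z)$. Then $S=x(B_0)$, and (\ref{e-top}) says that $A<B_0$ is $i$-faithful.

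Case 2: $m(B_0)=m(A)$. Removing $m(Z)$ from both ends of (\ref{e-top}) gives $\tp_{i-1}(x(A))=\tp_{i-1}(x(B_0))$. Since $m(B_0)\in x(A)$, this says that $A<B_0$ is $(i-1)$-faithful.

In both cases the pair is $(k-j)$-faithful, which completes the induction.

Now color each vertex $A$ by the parity of the number of distinct values that $m$ takes on the path of $F$ from the root to $A$. For an edge $AZ$ of $H$ with $A<Z$, this number is larger by exactly one at $Z$ than at $A$. Hence the coloring is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
By Lemma~\ref{l-chi}, $\chi(G)>\kappa$. Given $W$, delete from $G[W]$ the edges counted in Lemma~\ref{l-delete}. Their number is at most
\[
n+kgn\leq(2k+1)\,n(\log n)^{1/k}.
\]
By Lemmas~\ref{l-delete} and~\ref{l-key}, the graph $H$ has a proper coloring $\pi$ by the colors 0 and 1. Give a light vertex $v$ the color $\pi(v^+)$, and a heavy vertex $v$ the color $1-\pi(v^-)$.

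Consider a remaining edge $v\to u$, and let $Q:=v^+=u^-$. The vertex $v$ is light, so its color is $\pi(Q)$. The vertex $u$ is heavy or late. If it is heavy, its color is $1-\pi(Q)$ by definition. If it is late, then $u^-u^+$ is an edge of $H$, so its color is $\pi(u^+)=1-\pi(Q)$. Thus the remaining graph is bipartite.
\end{proof}

\section{The way to the upper bound on $h_G(n)$}

Definition~\ref{d-graph} puts two conditions on an edge. The first, $v^+=u^-$, makes $G$ a subgraph of the arc graph of a directed multigraph on the pieces, just as $Sh(\lambda,r+1)$ is the arc graph of $Sh(\lambda,r)$. Iterating this operation on a complete graph is not enough for Theorem~\ref{t-main}. By part~1 of Proposition~\ref{p-lower} below, every shift graph needs $n^{1+c}$ deletions for some $c>0$.

The second condition, $u\sqsubseteq b(v)$, places the out-neighbors of a vertex on one branch. The count $N$ drops by a factor of at least 2 at each light out-neighbor, so there are at most $\log n$ of them. To get below $\log n$, we sort the drops into $k$ ranks and delete at most $g$ edges of each rank. What survives is described by a steep graph. In the proof of Lemma~\ref{l-key}, each further rank costs one element of the labels. This is why shift graphs on $(k-1)$-sets give the exponent $1/k$.

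One might hope that a better choice of the deleted edges would remove the power of the logarithm. Part~2 of Proposition~\ref{p-lower} shows that this is impossible. For the graph $G$ built from $Sh(\lambda,k-1)$, the true exponent lies between $1/(2k-1)$ and $1/k$.

\section{Conclusions}

Theorem~\ref{t-main} gives the bound $n^{1+\epsilon}$ for all cardinals, and it reduces the gap between the upper bound~(\ref{e-ehs}) and the linear lower bound from a factor $\sqrt n$ to a factor $(\log n)^\epsilon$. It does not determine the least possible growth of $h_G$. In particular, we do not know whether (\ref{e-lh}) can be achieved for any chromatic number above $\aleph_1$. We suspect that every graph of sufficiently large chromatic number has $h_G(n)\geq n(\log n)^c$ for some $c=c(G)>0$ and infinitely many $n$, but the lower bounds that we can prove concern only particular graphs.

\appendix
\section*{Appendix}
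\setcounter{section}{1}
\setcounter{theorem}{0}

Here we prove the two lower bounds mentioned above. Both start from the same odd cycle in the shift graph on $r$-sets. The blocks of $r$ consecutive terms of the sequence $1,2,\dots,2r+1$ form a path with $r+1$ edges. The blocks of the same sequence with the term $r+1$ omitted form a path with $r$ edges. The two paths share only their ends, so together they form a cycle of length $2r+1$. The first bound is a standard double counting, included for comparison.

\begin{proposition}\label{p-lower}
\leavevmode
\begin{enumerate}
\item For every $r\geq 1$ there is $c_r>0$ such that $h_{Sh(\lambda,r)}(n)\geq c_rn^{1+1/r}$ for every infinite $\lambda$ and all large $n$.
\item The graph $G$ of Definition~\ref{d-graph} has $h_G(n)\geq n(\log n)^{1/(2k-1)}$ for infinitely many $n$.
\end{enumerate}
\end{proposition}

\paragraph{Proof of $h_{Sh(\lambda,r)}(n)\geq c_rn^{1+1/r}$.}
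For a finite $N\geq 2r+1$, the graph $Sh(N,r)$ has $\binom Nr$ vertices. To make it bipartite, one must delete an edge inside every $(2r+1)$-set. An edge lies in $\binom{N-r-1}{r}$ such sets, so at least
\[
\binom{N}{2r+1}\Big/\binom{N-r-1}{r}=\binom{N}{r+1}\Big/\binom{2r+1}{r}
\]
edges must be deleted. It remains to take the largest $N$ with $\binom Nr\leq n$.
\qed

\paragraph{Proof of $h_G(n)\geq n(\log n)^{1/(2k-1)}$.}
Let $L:=2k-1$, and take the above cycle for $r=k-1$. Let $x_1\prec\dots\prec x_L$ be its vertices; they are subsets of $\{1,\dots,L\}$. Let $E_i$ be the set of its edges $e$ with $e^-=x_i$. Then $|E_i|\leq 2$ and $E_L=\emptyset$. In this proof $g$ denotes an arbitrary large integer. Put
\[
M:=(2g)^{8g^{L-1}+2},\qquad \sigma_i:=(x_i\cup\{L+1\},0).
\]
The symbol $\sigma_i$ has type $x_i$. We will define a random odd closed walk in $G$ that stays within a fixed set of at most $4LM/g$ vertices and uses each edge with probability at most $1/M$.

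For every word $t$, fix $g$ indices $\eta$ with $t\sqsubseteq b_\eta$. To append a \emph{random $e$-symbol} to $t$ means to append $(e,\eta)$, where $\eta$ is chosen uniformly from these indices. By downward recursion on $i$, we define two further random ways of extending a word. All choices are independent, and a block of level $L+1$ is empty.
\begin{itemize}
\item A \emph{step of level $i$}, defined when $E_i\neq\emptyset$, is a block of level $i+1$ followed by a random $e$-symbol, where $e$ is chosen uniformly from $E_i$.
\item A \emph{block of level $i$} consists of $M$ copies of $\sigma_i$, then $J$ steps of level $i$, and then a block of level $i+1$. Here $J$ is uniform in $\{0,\dots,g-1\}$, except that $J=0$ if $E_i=\emptyset$.
\end{itemize}
The resulting word determines all the choices, because the steps of level $i$ end exactly at the symbols of type $x_i$ other than $\sigma_i$. Each nontrivial choice has 2 or $g$ outcomes. Define $R_L:=0$ and $R_i:=g(R_{i+1}+2)$. A block of level $i$, as well as a sequence of $g$ steps of level $i$, involves at most $R_i\leq 4g^{L-1}$ nontrivial choices.

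Let $s$ be a block of level 1 appended to the empty word, and let $Q_i:=P_{x_i}(s)$. The word of $Q_i$ is the part of $s$ that precedes the block of level $i$ with which $s$ ends. For each edge $e$ of the cycle, let $v_e$ be $s$ followed by a random $e$-symbol. If $e^-=x_i$ and $e^+=x_j$, then $v_e^-=Q_i$ and $v_e^+=Q_j$.

Let $Q=(x_i,a)$ be a value that $Q_i$ takes with probability $q>0$. We attach two kinds of vertices to $Q$.
\begin{itemize}
\item The \emph{sinks} of $Q$ are the words $a\sigma_i^l$ with $1\leq l\leq Mq/g$.
\item If $E_i\neq\emptyset$, consider each word $t$ that arises from $a\sigma_i^M$ by $g$ steps of level $i$, say with probability $p>0$. Choose $2Mqp/g$ vertices of the form $a(\{0\}\cup x_i,\eta)$ with $t\sqsubseteq b_\eta$. These are the \emph{sources} of $Q$.
\end{itemize}
By the choice of $M$, the numbers $Mq/g$ and $2Mqp/g$ are integers, and $Mq/g\geq g$. There are $LM/g$ sinks, at most $2LM/g$ sources, and at most $Lg(2g)^{4g^{L-1}}\leq LM/g$ possible values of the vertices $v_e$. The three kinds differ in their last symbols. Altogether we have at most $n:=4LM/g$ vertices.

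Every sink of $Q$ is adjacent to every source of $Q$, and to every possible $v_e$ with $v_e^+=Q$. A possible value $u$ of $v_e$ with $u^-=Q$ arises from $a\sigma_i^M$ by a certain number of steps of level $i$, between 1 and $g$. Let $p(u)$ be the probability that this number of steps produces $u$. Then $u$ is adjacent to $2Mqp(u)/g$ sources of $Q$, while
\begin{equation}\label{e-prob}
\Pr(v_e=u)=\frac{q\,|E_i|\,p(u)}{g}\leq\frac{2qp(u)}{g}.
\end{equation}
Each source of $Q$ is adjacent to at most $g$ such vertices $u$.

Now choose a uniformly random sink $z_i$ of each $Q_i$. For each edge $e$ of the cycle, with $e^-=x_i$ and $e^+=x_j$, choose a uniformly random source $y_e$ of $Q_i$ adjacent to $v_e$, and replace $e$ by the path
\[
z_i,\ y_e,\ v_e,\ z_j.
\]
This gives a closed walk of odd length $3L$.

By~(\ref{e-prob}), an edge between a source and a possible $v_e$ is used with probability at most $1/M$. Hence a source is used with probability at most $g/M$. Its piece has at least $g$ sinks, so an edge between a source and a sink is also used with probability at most $1/M$. Finally, let $v$ be a possible value of $v_e$, and let $q':=\Pr(Q_j=v^+)$. Then $\Pr(v_e=v)\leq q'/g$, and $v^+$ has $Mq'/g$ sinks. So an edge between $v$ and a sink is used with probability at most $1/M$ as well.

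A set of edges whose deletion leaves a bipartite graph meets every odd closed walk, so it has at least $M$ elements. Thus $h_G(n)\geq M=gn/(4L)$. Since $\log n=O(g^{L-1}\log g)$, we have $g/(4L)\geq(\log n)^{1/L}$ for all large $g$.
\qed

\end{document}
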